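# One matrix substitution proves the Drensky–Gupta theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drensky and Gupta proved that the constants of a nonzero Weitzenböck derivation of a relatively free associative algebra are not finitely generated when the variety contains the $2\times2$ upper triangular matrices. We give a half-page proof that needs only the Jordan normal form. One substitution of triangular matrices over $K[t]$ sends every constant to a matrix with diagonal entries in $K$, and sends an explicit sequence of constants to $t^ne_{12}$. The same substitution shows that generators are needed in every even degree. The method also proves the companion theorems on unitriangular invariants and on Lie algebras.

## 1. Introduction

Let $K$ be a field of characteristic $0$. Except in Section 4, algebras are associative and unital. We write $U_2(R)$ for the algebra of upper triangular $2\times2$ matrices over $R$, and $e_{ij}$ for the matrix units.

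Let $F=F_m(\mathfrak W)$ be the relatively free algebra of rank $m$ in a variety $\mathfrak W$, and let $V$ be the span of its free generators. Every linear map from $V$ to an algebra in $\mathfrak W$ extends to a homomorphism from $F$. A *Weitzenböck derivation* is a derivation $\delta$ of $F$ that restricts to a nilpotent linear operator on $V$. Its kernel $F^\delta$ is the *algebra of constants*. It is also the algebra of invariants of the unipotent transformation $\exp\delta$, because each of $\delta$ and $\exp\delta-1$ is a power series without constant term in the other.

For the polynomial algebra, $F^\delta$ is finitely generated by Weitzenböck's theorem [W]. The main theorem of Drensky and Gupta is the following.

**Theorem 1** ([DG, Theorem 6.4]). *Let $\mathfrak W$ be a variety containing $U_2(K)$, let $m\ge2$, and let $\delta$ be a nonzero Weitzenböck derivation of $F=F_m(\mathfrak W)$. Then $F^\delta$ is not finitely generated.*

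The hypothesis in [DG, Theorem 6.4] is that $\mathfrak W$ contains the metabelian variety, defined by $[x_1,x_2][x_3,x_4]=0$. This implies our hypothesis, since $U_2(K)$ satisfies that identity. The abstract of [DG] uses the equivalent condition that $\mathfrak W$ is not Lie nilpotent; see Section 5. Drensky [D] proved the converse: if $U_2(K)\notin\mathfrak W$, then $F^\delta$ is finitely generated.

### The known proof

The proof in [DG] has four ingredients.

1. Complete reducibility of polynomial $GL_m$-modules is used to lift constants. This reduces the problem to the free metabelian algebra.
2. Lewin's theorem [L] embeds that algebra in a wreath product.
3. The constants of a nonzero Weitzenböck derivation in $r$ commuting variables have transcendence degree $r-1$. This is applied with $r=m$ and $r=2m$.
4. Finite generation would then force the Gelfand–Kirillov dimension of the constants to be at most $2m-2$, whereas it is at least $2m-1$.

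Remarks 6.3 and 6.5 of [DG] give a variant with explicit constants. It replaces the dimension count by a localization of the wreath product and a description of the localized commutative constants by algebraically independent generators.

Later work describes the constants of the free metabelian algebra in much more detail; see [DDF] and the survey [CDF]. The papers [D, DDF, CDF] all quote Theorem 1 from [DG], and I know of no other proof of the general statement.

### What is new

The main contribution is the proof in Section 2. It uses none of the four ingredients above and no localization. It treats all varieties, ranks and Jordan types at once.

The constants $w_n$ in the proof are those of [DG, Remark 6.5]. Representing relatively free objects by triangular matrices is an old idea, going back to Magnus and to Lewin [L]. The new step is to let one diagonal entry of the representation move along a single orbit of $\exp(t\delta)$. Constants do not change along an orbit, and this is the only information about general constants that we need.

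The remaining sections are not used in the proof of Theorem 1. Section 3 deduces the result of [DG] on unitriangular invariants. It also proves a strengthening that I have not seen stated: every homogeneous generating set of $F^\delta$ has an element of each positive even degree. Section 4 proves the Lie theorem of [DG] by the same method. The results of [DG] on generators in rank two and on automorphisms of generic matrix algebras are not treated here.

## 2. Proof of Theorem 1

Choose a Jordan basis of $V$ for $\delta$. Since $\delta\neq0$, some Jordan block has a basis $z_0,\dots,z_p$ with $p\ge1$, where $\delta z_0=0$ and $\delta z_i=z_{i-1}$ for $i\geq 1$. The other basis vectors span a $\delta$-stable subspace. Put $x=z_0$ and $y=z_1$.

The algebra $U_2(K[t])$ belongs to $\mathfrak W$, because evaluation at all points of $K$ embeds it in a Cartesian power of $U_2(K)$. Hence there is a homomorphism $\varphi\colon F\to U_2(K[t])$ with

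$$
\varphi(x)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\varphi(z_i)=\begin{pmatrix}0&0\\0&t^i/i!\end{pmatrix}\quad(1\le i\le p),
$$

which sends the other basis vectors to $0$.

**Step 1. The image of a constant has diagonal entries in $K$.** The upper left entry of $\varphi(f)$ lies in $K$ for every $f\in F$. The lower right entry defines a homomorphism $\beta\colon F\to K[t]$, and

$$
\beta(\delta f)=\frac{d}{dt}\,\beta(f)\qquad(f\in F).
$$

Indeed, this holds on the Jordan basis, and it passes to products by the Leibniz rule. So $\delta f=0$ implies $\beta(f)\in K$.

Thus $\varphi(F^\delta)$ lies in the union of the increasing chain

$$
B_N=\left\{\begin{pmatrix}a&h\\0&b\end{pmatrix}:\ a,b\in K,\ h\in K[t],\ \deg h<N\right\},\qquad N\ge1.
$$

Each $B_N$ is a subalgebra: the upper right entry of a product is a $K$-linear combination of the upper right entries of the factors. Therefore $\varphi$ maps every finitely generated subalgebra of $F^\delta$ into some $B_N$.

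**Step 2. No $B_N$ contains $\varphi(F^\delta)$.** Define

$$
w_1=xy-yx,\qquad w_{n+1}=xw_ny-yw_nx.
$$

These are constants, since $\delta w_1=x^2-x^2=0$ and, inductively, $\delta w_{n+1}=xw_nx-xw_nx=0$. Matrix multiplication gives

$$
\varphi(w_1)=te_{12},\qquad \varphi(x)\,e_{12}\,\varphi(y)=te_{12},\qquad \varphi(y)\,e_{12}=0.
$$

By induction, $\varphi(w_n)=t^ne_{12}$. In particular $\varphi(w_N)\notin B_N$ for every $N$. By Step 1, $F^\delta$ is not finitely generated. ∎

## 3. Two further consequences of the substitution

We keep the hypotheses of Theorem 1 and the notation of its proof. That proof shows that no subalgebra of $F^\delta$ containing all the $w_n$ is finitely generated.

Let $x_1,\dots,x_m$ be the free generators of $F$. The unitriangular group $UT_m(K)$ consists of the linear substitutions that add to each $x_j$ a linear combination of $x_1,\dots,x_{j-1}$.

**Corollary 2** ([DG, Corollary 6.6]). *The algebra $F^{UT_m(K)}$ is not finitely generated.*

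*Proof.* Take $\delta x_2=x_1$ and $\delta x_j=0$ for $j\ne2$, with $x=x_1$ and $y=x_2$. Since $\exp\delta\in UT_m(K)$, we have $F^{UT_m(K)}\subseteq F^\delta$. Each element of $UT_m(K)$ fixes $x$ and sends $y$ to $y+cx$ for some $c\in K$. By induction it fixes every $w_n$. ∎

The algebra $F$ is graded by degree, and $F^\delta$ is a graded subalgebra.

**Theorem 3.** *Under the hypotheses of Theorem 1, every homogeneous generating set of $F^\delta$ contains an element of degree $2n$ for each $n\ge1$.*

*Proof.* We find a constant of degree $2n$ outside the subalgebra generated by the constants of smaller degree.

We first bound the images of constants of degree $d$. On each Jordan block, with basis $u_0,\dots,u_r$, put

$$
Hu_i=(r-2i)u_i,\qquad \varepsilon u_i=(i+1)(r-i)u_{i+1},
$$

where $u_{r+1}=0$. On $V$ we have $[H,\delta]=2\delta$, $[H,\varepsilon]=-2\varepsilon$ and $[\delta,\varepsilon]=H$. The identities of $\mathfrak W$ are stable under $GL(V)$, and hence under its Lie algebra. So the degree $d$ component of $F$ is a quotient of the $\mathfrak{sl}_2$-module $V^{\otimes d}$.

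In a finite-dimensional $\mathfrak{sl}_2$-module, the kernel of the raising operator $\delta$ is spanned by $H$-eigenvectors with nonnegative integer eigenvalues [H, §7]. Words in the Jordan basis are $H$-eigenvectors or zero. Hence a constant of degree $d$ is a linear combination of words of length $d$ with nonnegative eigenvalues.

The map $\varphi$ kills such a word unless it has the form $z_{i_1}\cdots z_{i_d}$. In that case put $k=i_1+\dots+i_d$. The eigenvalue is $pd-2k$, so $k\le pd/2$. The image of the word is $t^k$ times a matrix over $K$. Together with Step 1, this shows that $\varphi$ maps all constants of degree less than $2n$ into the subalgebra $B_{pn}$.

Now define

$$
q_0=1,\qquad q_{n+1}=\sum_{i=0}^p(-1)^iz_i\,q_n\,z_{p-i}.
$$

If $\delta q_n=0$, then the sum for $\delta q_{n+1}$ telescopes to $0$. So $q_n$ is a constant of degree $2n$.

Only the term $i=0$ contributes to the first row of $\varphi(q_1)$, and this row is $(0,\ t^p/p!)$. The lower right entry is

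$$
t^p\sum_{i=0}^p\frac{(-1)^i}{i!\,(p-i)!}=0.
$$

Thus $\varphi(q_1)=(t^p/p!)\,e_{12}$. Since $\varphi(z_i)e_{12}=0$ for $i\ge1$, induction gives

$$
\varphi(q_n)=(t^p/p!)^n\,e_{12}\notin B_{pn}\qquad(n\geq 1).
$$

So $q_n$ is the required constant. ∎

The restriction to even degrees cannot be removed. For $m=2$, the algebra $F^\delta$ is generated by $x$ and by $SL_2(K)$-invariants [DG, Corollary 5.6], and homogeneous $SL_2(K)$-invariants have even degree.

## 4. Lie algebras

**Theorem 4** ([DG, Theorem 8.8]). *Let $L$ be a relatively free Lie algebra of finite rank in a variety that contains all metabelian Lie algebras. Let $\delta$ be a Weitzenböck derivation of $L$ whose rank on the span $V$ of the free generators is at least $2$. Then $L^\delta$ is not finitely generated.*

As recalled in [DG, §8], these varieties are exactly the nonnilpotent ones, by Zelmanov's theorem [Z].

*Proof.* The Lie algebra $\mathfrak g=K[t]e_{11}+K[t]e_{12}$ is metabelian, with $[e_{11},e_{12}]=e_{12}$. Choose a Jordan basis of $V$. Since $\delta$ has rank at least $2$, one of the following cases applies. In each we define a homomorphism $\psi\colon L\to\mathfrak g$, sending all unlisted basis vectors to $0$, and an operator $T$ on $L$.

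*Case 1: there is a block $z_0,z_1,z_2,\dots$ of size at least $3$.* Put

$$
\psi(z_0)=e_{12},\qquad \psi(z_1)=te_{11},
$$

$$
T=(\operatorname{ad}z_1)^2-\operatorname{ad}z_0\operatorname{ad}z_2-\operatorname{ad}z_2\operatorname{ad}z_0.
$$

*Case 2: there are two blocks $z_0,z_1$ and $u_0,u_1$ of size $2$.* Put

$$
\psi(z_0)=e_{12},\qquad\psi(z_1)=te_{11},\qquad\psi(u_0)=e_{11},
$$

$$
T=\operatorname{ad}u_0\operatorname{ad}z_1-\operatorname{ad}u_1\operatorname{ad}z_0.
$$

The decomposition $L=V\oplus[L,L]$ is $\delta$-stable, and $V\cap\ker\delta$ is spanned by the first vectors of the blocks. Since $\psi([L,L])\subseteq K[t]e_{12}$, in both cases

$$
\psi(L^\delta)\subseteq Ke_{11}+K[t]e_{12}.
$$

Each $B_N$ is closed under commutators. So $\psi$ maps every finitely generated subalgebra of $L^\delta$ into some $B_N$.

On the other hand, the rule $[\delta,\operatorname{ad}v]=\operatorname{ad}(\delta v)$ gives $[\delta,T]=0$. Hence every $T^nz_0$ is a constant. Its image is $t^{2n}e_{12}$ in Case 1 and $t^ne_{12}$ in Case 2. No $B_N$ contains all these images. ∎

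## 5. The formulation by Lie nilpotency

The abstract of [DG] states Theorem 1 for varieties that are not Lie nilpotent. That wording rests on a classical fact, which [DG] quotes and which does not involve derivations: *a variety of unital associative algebras in characteristic $0$ either contains $U_2(K)$ or is Lie nilpotent.* For completeness, we recall its reduction to the Engel identity.

Suppose $U_2(K)\notin\mathfrak W$. Then some multilinear identity of $\mathfrak W$ takes a nonzero value at arguments chosen from the basis $1,e_{12},e_{22}$. Replace these arguments by $1,a,b$ respectively. This gives a bihomogeneous identity $g(a,b)$ of $\mathfrak W$ with $g(e_{12},e_{22})\ne0$.

Since $Ke_{12}$ is an ideal with square zero, $g$ has degree at most $1$ in $a$. Multiplying by $a$ if necessary, we may assume that this degree is $1$. Let $l$ and $r$ be the commuting operators of left and right multiplication by $b$. Then, for some $0\le k\le n$,

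$$
g=\sum_{j=k}^n c_j\,l^{\,n-j}(r-l)^j\,a,\qquad c_j\in K,\quad c_k\ne0.
$$

Substituting $b+s\cdot1$ for $b$, with $s\in K$, replaces $l$ by $l+s$ and leaves $r-l$ unchanged. Since $K$ is infinite, the coefficient of $s^{n-k}$ is again an identity. So $\mathfrak W$ satisfies the Engel identity

$$
(r-l)^ka=[a,\underbrace{b,\dots,b}_{k}]=0.
$$

Zelmanov's theorem [Z] states that a Lie algebra over a field of characteristic $0$ satisfying an Engel identity is nilpotent. Applied to the relatively free algebra of countable rank in $\mathfrak W$, it shows that $\mathfrak W$ is Lie nilpotent.

Hence Theorem 1 applies to every variety that is not Lie nilpotent.

## References

Statement numbers for [DG] refer to the arXiv version.

[CDF] L. Centrone, A. Dushimirimana, Ş. Fındık, *On Nowicki's conjecture: a survey and a new result*, arXiv:2201.04607.

[DDF] R. Dangovski, V. Drensky, Ş. Fındık, *Weitzenböck derivations of free metabelian associative algebras*, arXiv:1308.6596.

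[D] V. Drensky, *Invariants of unipotent transformations acting on noetherian relatively free algebras*, arXiv:math/0405404.

[DG] V. Drensky, C. K. Gupta, *Constants of Weitzenböck derivations and invariants of unipotent transformations acting on relatively free algebras*, J. Algebra 292 (2005), 393–428; arXiv:math/0412399.

[H] J. E. Humphreys, *Introduction to Lie Algebras and Representation Theory*, Graduate Texts in Mathematics 9, Springer, 1972.

[L] J. Lewin, *A matrix representation for associative algebras. I*, Trans. Amer. Math. Soc. 188 (1974), 293–308.

[W] R. Weitzenböck, *Über die Invarianten von linearen Gruppen*, Acta Math. 58 (1932), 231–293.

[Z] E. I. Zelmanov, *Engelian Lie algebras*, Siberian Math. J. 29 (1988), 777–781.
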